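# AN ELEMENTARY SOLUTION OF THE INVERSE TRANSMISSION EIGENVALUE PROBLEM ON THE HALF LINE

Claude

*Autonomous unpublished manuscript*

**Abstract:** The half-line Schrödinger equation is considered with an integrable, compactly supported potential and a general selfadjoint boundary condition. A short proof is given of the theorem of Aktosun and Papanicolaou that the transmission eigenvalues, the boundary parameter, and one normalization constant determine the potential. The uniqueness follows from two Wronskian identities and Liouville's theorem. The potential is reconstructed from one explicit integral and one uniquely solvable linear integral equation. No result from inverse spectral or inverse scattering theory is used, and the proofs also cover complex potentials and complex boundary parameters.

**Mathematics Subject Classification (2020):** 34A55, 34B07, 34B24

**Keywords:** Transmission eigenvalues, inverse problem, Jost function, Liouville's theorem

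## 1. INTRODUCTION

We study the recovery of the potential $V$ in
$$-\psi''+V(x)\,\psi=k^2\psi,\qquad x>0,\tag{1.1}$$
from transmission eigenvalues. We say that $V$ is in class $\mathcal A$ if it is integrable and vanishes for $x>b$, for some $b>0$. Complex values are allowed, and potentials equal almost everywhere are identified. The boundary condition is
$$\psi'(0)+h\,\psi(0)=0,\tag{1.2}$$
with $h\in\mathbf C$. The selfadjoint problem of [4] corresponds to real $V$ and $h=\cot\theta$ with $0<\theta<\pi$.

A number $\lambda=k^2$ is a transmission eigenvalue if (1.1) and the free equation $-\psi_0''=k^2\psi_0$ have nontrivial solutions, both satisfying (1.2), with
$$\psi(b)=\psi_0(b),\qquad \psi'(b)=\psi_0'(b).\tag{1.3}$$
These numbers, with their multiplicities, determine a characteristic function $D(k)$ up to a constant factor $\gamma$. The main theorem of Aktosun and Papanicolaou [4, Section 4 and Theorem 5.2] says that $V$ is uniquely determined by, and can be reconstructed from, the transmission eigenvalues with their multiplicities, $\gamma$, and $h$. We prove both assertions. As in [4], the data are assumed to come from a potential. The constant $\gamma$ cannot be omitted [14], although other information can replace it [13].

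There are two proofs in [4]. The first obtains the Jost function from a Riemann–Hilbert problem and then invokes the Marchenko theory. The second uses cancellation of zeros, estimates of order, and the Phragmén–Lindelöf principle, and then invokes the two-spectra theorem. The treatments of the Dirichlet case in [2,3,7] are also reductions to another inverse problem. That the Jost function determines the potential is known from the inverse resonance problem, for complex potentials as well [6,11,12].

The argument closest to ours is Bennewitz's short proof of the Borg–Marchenko theorem [5]. We take from it the idea of showing that a difference of products of solutions for two potentials is a bounded entire function. A determinant of Jost solutions like ours is used in this way in [8], with the angular momentum as the complex variable. Those arguments first obtain bounds on rays and then need the Phragmén–Lindelöf principle.

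Our simplification is to divide only by the perturbed and unperturbed Jost functions. Both equal $k+O(1)$ in the closed upper half plane, *including the real axis*. The quotients are known to be entire before we divide, and their parity takes care of the lower half plane. Liouville's theorem therefore applies directly. The resulting three-step proof of Theorem 4.1 replaces both the reduction to a classical inverse theorem and the proof of that theorem.

Section 2 derives the estimates we need, and Section 3 relates $D(k)$ to the Jost function. The uniqueness is proved in Section 4 and the reconstruction in Section 5. Section 6 contains two examples, and Section 7 treats the Dirichlet condition. Beyond elementary facts on linear differential equations, we use only the theorems of Cauchy, Liouville, and Hadamard. The last serves only to pass from the eigenvalues to $D(k)$.

## 2. PRELIMINARIES

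We write $[u;v]:=uv'-u'v$ for the Wronskian, where the prime is the $x$-derivative. Let $f(k,x)$ and $\varphi(k,x)$ be the solutions of (1.1) with
$$f(k,x)=e^{ikx}\quad(x\ge b),\qquad \varphi(k,0)=1,\quad \varphi'(k,0)=-h.$$
Note that $\varphi$ is even in $k$. The Jost function and the scattering matrix are
$$F(k):=-i\,[\varphi;f],\qquad S(k):=-\frac{F(-k)}{F(k)}.$$
A subscript zero refers to $V=0$, so that
$$\varphi_0(k,x)=\cos kx-h\,\frac{\sin kx}{k},\qquad F_0(k)=k-ih.$$
We also put
$$m(k,x):=e^{-ikx}f(k,x),\qquad n(k,x):=e^{ikx}\varphi(k,x).$$
Unless another region is named, $O(\cdot)$ refers to $k\to\infty$ in an arbitrary fixed half plane $\operatorname{Im}k\ge -c$, uniformly for $x\in[0,b]$.

**Proposition 2.1** *Let $V$ be in class $\mathcal A$. Then:*

(a) *The solutions $f$ and $\varphi$, their $x$-derivatives, and $F$ are entire in $k$, and*
$$m=1+O(1/k),\qquad n=\tfrac12\left(1+e^{2ikx}\right)+O(1/k),\qquad F(k)=k+O(1).\tag{2.1}$$

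(b) *For all $k\in\mathbf C$ we have*
$$[f(-k,x);f(k,x)]=2ik,\tag{2.2}$$
$$2k\,\varphi(k,x)=F(k)\,f(-k,x)-F(-k)\,f(k,x).\tag{2.3}$$

PROOF: The function $G(k,s):=(e^{2iks}-1)/(2ik)$ is entire in $k$ and is $O(1/k)$ uniformly for $s\in[0,b]$. Variation of parameters gives
$$m(k,x)=1+\int_x^b G(k,y-x)\,V(y)\,m(k,y)\,dy,$$
$$n(k,x)=e^{ikx}\varphi_0(k,x)+\int_0^x G(k,x-y)\,V(y)\,n(k,y)\,dy.$$
When either equation is iterated, the $j$th term is at most $(\|V\|_1\sup_s|G(k,s)|)^j/j!$ times the supremum in $x$ of the inhomogeneous term. Hence $m$ and $n$ are entire, and differentiating the equations shows that $m'$ and $n'$ are entire. Since $e^{ikx}\varphi_0=\frac12(1+e^{2ikx})-h\,G(k,x)$, the same bound gives the first two estimates in (2.1). Integrating $[\varphi;e^{ikx}]'=-Vn$ over $(0,b)$ yields
$$F(k)=F_0(k)+i\int_0^b V(y)\,n(k,y)\,dy,$$
which gives the third.

The Wronskian in (2.2) is independent of $x$ and can be evaluated at $x=b$. The two sides of (2.3) are solutions of (1.1) with the same Wronskians against $f(k,x)$ and $f(-k,x)$. By (2.2) they agree for $k\ne0$, and both vanish at $k=0$. ∎

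We use Liouville's theorem in the following form.

**Proposition 2.2** *An even or odd entire function that is bounded for $\operatorname{Im}k\ge0$ is constant. It is zero if it is odd, or if it tends to zero along the positive imaginary axis.*

PROOF: By parity the function is bounded in $\mathbf C$, so Liouville's theorem applies. ∎

## 3. TRANSMISSION EIGENVALUES

We introduce the characteristic function $D$ together with a companion $C$:
$$D(k):=[\varphi_0;\varphi]\Big|_{x=b},\qquad C(k):=\Big[\varphi;\frac{\sin kx}{k}\Big]\Big|_{x=b}.\tag{3.1}$$
Both are even and entire. Because $[\varphi_0;k^{-1}\sin kx]=1$, they are the coefficients in
$$\varphi(k,x)=C(k)\,\varphi_0(k,x)+D(k)\,\frac{\sin kx}{k},\qquad x\ge b.\tag{3.2}$$
In particular, they do not change when $b$ is increased.

Part (a) below is a rearrangement of (3.3) of [4]. Part (c) is the physical interpretation found in [4]. It is not needed for the inverse problem, but it follows quickly from (a).

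**Theorem 3.1** *Let $V$ be in class $\mathcal A$. Then:*

(a) *For all $k\in\mathbf C$ we have*
$$F(k)=F_0(k)\,C(k)+i\,D(k).\tag{3.3}$$

(b) *The number $k^2$ is a transmission eigenvalue if and only if $D(k)=0$. The function $D$ is bounded in every horizontal strip. Unless $D\equiv0$, we have*
$$D(k)=\gamma\,k^{2d}\prod_j\Big(1-\frac{k^2}{\lambda_j}\Big),\tag{3.4}$$
*where $\gamma\ne0$, the $\lambda_j$ are the nonzero transmission eigenvalues repeated according to multiplicity, and $d\ge 0$ is the multiplicity of $\lambda=0$. Multiplicity means the order of the zero of $D$ as a function of $\lambda=k^2$.*

(c) *Every transmission eigenvalue has a square root $k$ at which $S(k)=S_0(k)$.*

PROOF: For (a), insert $e^{ikx}=\varphi_0+iF_0(k)\,k^{-1}\sin kx$ into $F=-i[\varphi;e^{ikx}]|_{x=b}$.

For (b), the solutions in (1.3) must be nonzero multiples of $\varphi$ and $\varphi_0$. They can be matched at $b$ exactly when $D(k)=0$. Integrating $[\varphi_0;\varphi]'=V\varphi_0\varphi$ gives
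$$D(k)=\int_0^b V(y)\,\varphi_0(k,y)\,\varphi(k,y)\,dy.\tag{3.5}$$
By (2.1) and evenness, $|D(k)|\le \mathrm{const}\cdot e^{2b|\operatorname{Im}k|}$. Thus $D$ is bounded in horizontal strips and has order at most $1/2$ in $\lambda$. Hadamard's theorem [10] states that a nonzero entire function of $\lambda$ of order less than one equals $\gamma\lambda^d\prod_j(1-\lambda/\lambda_j)$, with the product taken over its nonzero zeros. This is (3.4).

For (c), suppose that $D(k)=0$. Then $C(k)\ne0$ by (3.2), and $F(\pm k)=F_0(\pm k)\,C(k)$ by (3.3). Unless $k=h=0$, we can choose the sign of $k$ so that $F_0(k)\ne0$, and division gives $S(k)=S_0(k)$. If $k=h=0$, the even function $D$ vanishes at least to second order at the origin. Then $F$ has a simple zero there by (3.3), and $S(0)=1=S_0(0)$. ∎

If $D\equiv0$, every $\lambda$ is a transmission eigenvalue, and we set $\gamma=0$. In all cases, the transmission eigenvalues with their multiplicities and $\gamma$ determine $D$.

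## 4. THE UNIQUENESS

**Theorem 4.1** *Let $V$ and $\tilde V$ be in class $\mathcal A$, with the same boundary parameter $h$. If they have the same transmission eigenvalues, including multiplicities, and the same constant $\gamma$, then $V=\tilde V$.*

PROOF: Choose one $b$ for both potentials, and mark the quantities for $\tilde V$ with a tilde. By Theorem 3.1(b) we have $D=\tilde D$.

(a) By (3.3) and (2.1), the even entire function $C-\tilde C$ satisfies
$$C-\tilde C=\frac{F-\tilde F}{F_0}=O(1/k).$$
It vanishes by Proposition 2.2. Hence $F=\tilde F$.

(b) Fix $x\in[0,b]$ and consider the odd entire function
$$E(k):=f(-k,x)\,\tilde f(k,x)-f(k,x)\,\tilde f(-k,x).$$
Since $F=\tilde F$, using (2.3) for both potentials and then (2.1) we get
$$E(k)=\frac{2k}{F(k)}\,\big(\varphi\tilde f-\tilde\varphi f\big)=\frac{2k}{F(k)}\,\big(n\tilde m-\tilde n m\big)=O(1).\tag{4.1}$$
Hence $E\equiv0$ by Proposition 2.2.

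(c) Take $k=1$. By (2.2), the functions $f(1,x)$ and $f(-1,x)$ have no common zero. Thus (b) gives $\tilde f(\pm1,x)=r(x)\,f(\pm1,x)$ for a single $C^1$ function $r$ on $[0,b]$. Taking Wronskians and using (2.2), we get $r^2=1$. Since $r(b)=1$, we have $r\equiv1$. Subtracting the two differential equations now gives $(V-\tilde V)\,f(\pm1,x)=0$ almost everywhere, and so $V=\tilde V$. ∎

By (3.2), the quotients $P_1$ and $P_2$ analyzed in Section 5 of [4] both equal $\tilde C-C$. In this form they are visibly entire, and no information about zeros is required.

## 5. THE RECONSTRUCTION

We now compute $F$ from $D$, and then $f$ from $F$. Let $\Gamma_\sigma$ denote the line $\operatorname{Im}t=\sigma$, oriented from left to right. All integrals in this section converge absolutely.

**Theorem 5.1** *Let $V$ be in class $\mathcal A$. For $k\in\mathbf C$ and $\sigma>\max\{|h|,|\operatorname{Im}k|\}$ we have*
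$$C(k)=1+\frac1\pi\int_{\Gamma_\sigma}\frac{t\,D(t)}{(t-ih)(t^2-k^2)}\,dt.\tag{5.1}$$

PROOF: By (3.3),
$$C-1=\frac{F-F_0}{F_0}-\frac{iD}{F_0}.\tag{5.2}$$
Thus $C(t)-1=O(1/t)$ in the strip $|\operatorname{Im}t|\le\sigma$. Apply Cauchy's formula in that strip, and substitute $t\mapsto-t$ on its lower edge. Since $C$ is even, we obtain
$$C(k)-1=-\frac1{\pi i}\int_{\Gamma_\sigma}\frac{t\,(C(t)-1)}{t^2-k^2}\,dt.\tag{5.3}$$
The first term on the right of (5.2) is analytic and $O(1/t)$ for $\operatorname{Im}t\ge\sigma$. Closing the contour upward shows that it contributes nothing to (5.3). The second term gives (5.1). ∎

By (2.1) we can fix $\tau>0$ so that $F$ has no zeros with $\operatorname{Im}k\ge\tau$. Put
$$R(k,x):=(S(k)-1)\,e^{2ikx}=-\frac{F(k)+F(-k)}{F(k)}\,e^{2ikx}.\tag{5.4}$$
This function is analytic for $\operatorname{Im}k\ge\tau$. By (2.1) it is $O(1/k)$ in each strip $\tau\le\operatorname{Im}k\le\sigma$.

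The equation in the next theorem is a Fourier-transformed Marchenko equation; compare the Hankel operator formulation in [9]. Placing the contour above all bound states is a classical device [1], and it makes norming constants unnecessary. We derive the equation directly, and prove its unique solvability by the determinant argument of Section 4, which is also familiar from Riemann–Hilbert problems.

**Theorem 5.2** *Let $V$ be in class $\mathcal A$ and fix $x\in[0,b]$. The equation*
$$u(k)=\frac1{2\pi i}\int_{\Gamma_\tau}\frac{R(t,x)\,(1+u(t))}{t+k}\,dt,\qquad k\in\Gamma_\tau,\tag{5.5}$$
*has exactly one solution in $L^2(\Gamma_\tau)$, namely $u(k)=m(k,x)-1$.*

PROOF: We suppress $x$. By (2.1), $m-1\in L^2(\Gamma_\tau)$. For $\operatorname{Im}k\ge\tau$, (2.3) and (2.1) give
$$m(-k)+R(k)\,m(k)=\frac{2k\,n(k)}{F(k)}-e^{2ikx}m(k)=1+O(1/k).\tag{5.6}$$
Closing the contour upward, we therefore have
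$$\frac1{2\pi i}\int_{\Gamma_\tau}\frac{(m(-t)-1)+R(t)\,m(t)}{t+k}\,dt=0,\qquad k\in\Gamma_\tau.$$
The term $m(-t)-1$ is $O(1/t)$ below $\Gamma_\tau$. Closing downward around $t=-k$ shows that it contributes $1-m(k)$. Thus $m-1$ solves (5.5).

Now let $g$ be the difference of two solutions. Define, at first for $\sigma=\tau$,
$$g_\sigma(k):=\frac1{2\pi i}\int_{\Gamma_\sigma}\frac{R(t)\,g(t)}{t+k}\,dt,\qquad \operatorname{Im}k\ne-\sigma.$$
Whenever $Rg\in L^2(\Gamma_\sigma)$, this function is analytic, and the Cauchy–Schwarz inequality gives
$$|g_\sigma(k)|\le c_\sigma\,|\sigma+\operatorname{Im}k|^{-1/2}.\tag{5.7}$$
Since $g=g_\tau$ on $\Gamma_\tau$, the function $g_\tau$ extends $g$ analytically to $\operatorname{Im}k>-\tau$. By (5.7), $Rg=O(1/k)$ in each strip $\tau\le\operatorname{Im}k\le\sigma$. Hence $g_\sigma$ is defined for all $\sigma\ge\tau$, and by Cauchy's theorem it agrees with $g_\tau$ for $\operatorname{Im}k>-\tau$. So $g$ extends to an entire function, equal to $g_\sigma$ for $\operatorname{Im}k>-\sigma$. By (5.7), $g$ is bounded in every half plane $\operatorname{Im}k\ge-c$ and tends to zero as $\operatorname{Im}k\to+\infty$.

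For $\operatorname{Im}k>\tau$, the residue theorem between $\Gamma_\tau$ and a line $\Gamma_\sigma$ above $k$ gives
$$g(-k)+R(k)\,g(k)=g_\tau(-k).$$
The odd entire function $m(k)g(-k)-m(-k)g(k)$ is bounded for $0\le\operatorname{Im}k\le\tau+1$. For $\operatorname{Im}k\ge\tau+1$ it equals
$$m(k)\,g_\tau(-k)-\big(m(-k)+R(k)\,m(k)\big)\,g(k),$$
which is bounded by (5.6) and (5.7). It vanishes by Proposition 2.2, and so the meromorphic function $g/m$ is even.

By (2.2), $m(k)$ and $m(-k)$ have no common zero with $k\ne0$, and a zero of $m$ at $k=0$ must be simple. Thus the even function $g/m$ can have at most a simple pole at the origin, and evenness excludes that too. It is therefore entire. It is bounded for $\operatorname{Im}k\ge0$ and tends to zero along the positive imaginary axis, so $g=0$ by Proposition 2.2. ∎

The kernel of (5.5) is nonsingular because $|t+k|\ge2\tau$. It is Hilbert–Schmidt because $R\in L^2(\Gamma_\tau)$ and $\int_{\Gamma_\tau}|t+k|^{-2}\,dk=\pi/(2\tau)$. Thus (5.5) is a Fredholm equation of the second kind.

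The potential is recovered in the following steps.

(a) Form $D$ from the transmission eigenvalues and $\gamma$ by (3.4).

(b) Compute $C$ by (5.1), and set $F=(k-ih)\,C+iD$.

(c) Choose $\Gamma_\tau$ above the real axis and above the zeros of $F$. Solve (5.5) for $u(k,x)$, taking the continuous representative given by its right-hand side.

(d) Since $f(i\tau,x)=e^{-\tau x}(1+u(i\tau,x))$ solves (1.1), obtain
$$V(x)=\frac{u''(i\tau,x)-2\tau\,u'(i\tau,x)}{1+u(i\tau,x)}.\tag{5.8}$$

A nontrivial solution of (1.1) has only isolated zeros, so (5.8) holds almost everywhere. The number $b$ appears in none of the steps and may be taken arbitrarily large, so it need not be known.

## 6. EXAMPLES

We check (3.3) and (5.1) on two potentials used in [4], with $h=0$.

**Example 6.1** Let $V$ equal a constant $v$ on $(0,b)$, and put $\omega^2=k^2-v$. Then $\varphi=\cos\omega x$ on $[0,b]$, and (3.1) gives
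$$D=k\sin kb\,\cos\omega b-\omega\cos kb\,\sin\omega b,\qquad C=\cos kb\,\cos\omega b+\frac{\omega}{k}\sin kb\,\sin\omega b.$$
Hence $kC+iD=e^{ikb}(k\cos\omega b-i\omega\sin\omega b)$, which is $-i[\varphi;e^{ikx}]$ at $x=b$.

**Example 6.2** The potential $c\,\delta(x-a)$ with $0<a<b$ is outside class $\mathcal A$, but for it (5.1) can be evaluated by hand. Here $D(t)=\frac c4(e^{2ita}+2+e^{-2ita})$. Only the last exponential contributes to (5.1), and the residues at $t=\pm k$ give
$$C(k)=1-\frac{c\,\sin 2ka}{2k}.$$
This agrees with (3.2), because $\varphi=\cos kx+c\,k^{-1}\cos ka\,\sin k(x-a)$ for $x>a$.

## 7. THE DIRICHLET CASE

When (1.2) is replaced by $\psi(0)=0$, we take $\varphi(k,0)=0$ and $\varphi'(k,0)=1$, so that $\varphi_0=k^{-1}\sin kx$. We keep the definitions of $f$, $m$, $n$, $F$, and $D$. Then $F(k)=i\,f(k,0)$, and (2.2), (2.3), (3.5), and Theorem 3.1(b) hold with the same proofs. The iteration in Proposition 2.1 gives
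$$m=1+O(1/k),\qquad n=\frac{e^{2ikx}-1}{2ik}+O(1/k^2),\qquad F=i+O(1/k).\tag{7.1}$$
The companion of $D$ is now the even entire function $C:=[\cos kx;\varphi]|_{x=b}$. From $e^{ikx}=\cos kx+ik\,\varphi_0$ we obtain
$$F=iC-kD\tag{7.2}$$
in place of (3.3).

If $D=\tilde D$, then $C-\tilde C=-i(F-\tilde F)=O(1/k)$, and hence $F=\tilde F$. The expression in (4.1) is still bounded, by (7.1). Thus Theorem 4.1 holds with the same proof.

For the reconstruction, (3.5) and (7.1) show that $D=O(1/k^2)$ in horizontal strips. By (7.2) we have $C-1=(-iF-1)-ikD$, so (5.3) applies and yields
$$C(k)=1+\frac1\pi\int_{\Gamma_\sigma}\frac{t^2D(t)}{t^2-k^2}\,dt,\qquad \sigma>|\operatorname{Im}k|.$$
Then (7.2) gives $F$. In place of (5.4) we put $R:=(1-F(-k)/F(k))\,e^{2ikx}$, which is again $O(1/k)$ in each strip $\tau\le\operatorname{Im}k\le\sigma$. Formula (5.6) becomes
$$m(-k)+R(k)\,m(k)=\frac{2k\,n(k)}{F(k)}+e^{2ikx}m(k)=1+O(1/k),\qquad \operatorname{Im}k\ge\tau.$$
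The rest of the proof of Theorem 5.2 is unchanged, and (5.8) recovers $V$.
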